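\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{\bf Remark}
\newtheorem{example}[theorem]{\bf Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\ch}{ch}
\newcommand{\bR}{\mathbb R}
\newcommand{\cH}{\mathcal H}
\newcommand{\sR}{\mathscr R}
\newcommand{\sT}{\mathscr T}
\newcommand{\ra}{\rightarrow}
\newcommand{\ve}{\varepsilon}

\begin{document}
\title[Vertical flows and sections of finite type]{Vertical flows, sections of finite type and a sharp currential homotopy formula}
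\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend Cibotaru's currential homotopy formula to vertical Morse-Bott flows which need not be tame, horizontally constant or Smale, and to sections which need not be transversal to the stable manifolds. We ask only that the equations of the broken trajectories have finite multiplicity. The convergence is exponential in the flat norm, at every rate below $\lambda/\nu$, where $\lambda$ is the normal spectral gap and $\nu$ bounds the multiplicities. This range is optimal. As applications we obtain Latschev's formula for a generic gradient of any Morse-Bott function, and a rate of convergence for Quillen's superconnection forms without transversality.
\end{abstract}
\maketitle
\tableofcontents

\section{\bf Introduction}

Many formulas of Poincar\'e duality type can be obtained by carrying a differential form along a flow. Harvey and Lawson \cite{HL1} showed that, for suitable gradient flows whose graph has finite volume, the pull-backs of a form converge to a current carried by the stable manifolds. The flow itself supplies a chain homotopy between the form and its limit. Latschev \cite{La} treated Morse-Bott functions. Building on this and on \cite{HL2}, Cibotaru \cite[Theorem 1.1]{Ci} proved a version for a vertical flow $\Phi_t$ on a fiber bundle $P\ra B$ and the sections $\phi_t=\Phi_t\circ\phi_0$.

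Four hypotheses are used in \cite{Ci}. The flow is \emph{horizontally constant}, that is, independent of the base point in suitable trivializations. It satisfies the \emph{Smale} condition in each fiber. The section is \emph{transversal} to the stable manifolds $S(F)$. Finally, the proof requires the flow to be \emph{tame}, that is, of the form $(e^tx,e^{-t}y,z)$ near each critical manifold $F$ (see the introduction of \cite{CP}). These are serious restrictions. Some Morse-Bott functions satisfy the Smale condition for no metric \cite[Remark 2.4]{La}, and horizontal constancy fails as soon as the spectrum of the Hessian varies with the base point.

We drop tameness and horizontal constancy, and we replace the two transversality conditions by a condition of finite order contact. Broken trajectories issuing from $\phi_0(B)$, which we call \emph{chains}, are the solutions of certain systems of smooth equations. The section has \emph{finite type} if every solution has finite algebraic multiplicity. The manifold $\phi_0^{-1}(S(F))$ is then replaced by an intersection current $\phi_0^*[S(F)]$, which may be singular and has integer multiplicities. Under the hypotheses of \cite{Ci}, all chains have multiplicity one and $\phi_0^*[S(F)]=[\phi_0^{-1}(S(F))]$.

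\begin{theorem}\label{main}
Let $\pi:P\ra B$ be a fiber bundle over an oriented manifold, $X$ a vertical Morse-Bott vector field (Def.~\ref{MB}) and $\phi_0$ a section of finite type (Def.~\ref{ft}). Let $\omega\in\Omega^k(P)$ have support proper over $B$, which is automatic if the fiber is compact. Then each $\phi_0^*[S(F)]$ has locally finite mass in $B$, the residue $\Res^u_F(\omega)=\tau_F^*\int_{U(F)/F}\omega$ is locally integrable against it, and
\begin{equation}\label{lim}
\phi_\infty^*\omega:=\lim_{t\ra\infty}\phi_t^*\omega=\sum_{\codim S(F)\le k}\Res_F^u(\omega)\,\phi_0^*[S(F)].
\end{equation}
With $\sT(\omega)=\int_0^\infty\phi_t^*(\iota_X\omega)\,dt$ and $d$ taken in the sense of distributions,
\begin{equation}\label{hom}
\phi_\infty^*\omega-\phi_0^*\omega=d\sT(\omega)+\sT(d\omega).
\end{equation}
Moreover, the following hold for every compact $K\subset B$.
\begin{itemize}
\item[(a)] The forms $\phi_t^*\omega$, $t\ge0$, are bounded in $L^1(K)$, and $\sT(\omega)$, $\sT(d\omega)$ have coefficients in $L^p(K)$ for some $p>1$.
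\item[(b)] There are $C,\kappa>0$ such that, for $t\geq 0$ and all test forms $\eta$ supported in $K$,
\begin{equation}\label{rate}
\bigl|(\phi_t^*\omega-\phi_\infty^*\omega)(\eta)\bigr|\le Ce^{-\kappa t}\bigl(\sup|\eta|+\sup|d\eta|\bigr).
\end{equation}
\item[(c)] Suppose that over $K$ all chains have multiplicity at most $\nu$, and all normal eigenvalues of $X$ at its zeros have distance at least $\lambda$ from the imaginary axis. Then (\ref{rate}) holds for every $0<\kappa<\lambda/\nu$.
\end{itemize}
\end{theorem}

Theorem \ref{nc} covers forms without the support condition, under the atomicity assumption of \cite{Ci}. Section \ref{sharp} shows that the range in (c) is optimal for every $\nu$, and that neither transversality condition can simply be deleted.

We now compare with earlier work. The closest result is due to Cibotaru and Pereira \cite{CP}, who extend Minervini's theorem \cite{Mi} to fiber bundles. They remove tameness when the fiber is compact and the flow on it is Morse. They keep the other three hypotheses and leave the Morse-Bott case open. That case is part of Theorem \ref{main}, with $\nu=1$.

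Exponential rates were obtained by Dang and Rivi\`ere \cite{DR1,DR2} for Morse-Smale gradients on a closed manifold which are $C^1$-linearizable at the critical points. They reach every $\kappa<\lambda$ in the sense of distributions. They also describe the full resonance spectrum, which we do not. Corollary \ref{gen} gives their rate in the flat norm, without linearizability and for Morse-Bott functions. A quantitative version of \cite{HL1} for algebraic torus actions appears in \cite[\S7]{DKLZ}.

Non-transversal sections have been studied for linear flows. Harvey and Semmes \cite{HS} define divisors of atomic maps, and Harvey and Lawson \cite{HL2} show that real analytic bundle maps are geometrically atomic. The latter result allows excess intersections and is not contained in ours.

Our proof follows \cite{HL1} in passing to the limit in the currents $\phi_t(B)$, but it constructs no resolution with corners. As in \cite{Mi,CP}, we describe long trajectories through Shilnikov's boundary value problem \cite{Sh}. A trajectory which spends times $T_1,\dots,T_\ell$ near successive critical manifolds solves a small perturbation of the equations of a chain. In the variables $\rho_i=e^{-\kappa T_i}$, this perturbation is of class $C^\nu$ up to $\rho_i=0$ whenever $\kappa<\lambda/\nu$. (Slowing the gluing parameter to gain regularity is familiar from Floer theory \cite{FOOO}.) The main estimate, Proposition \ref{vol}, shows that $\nu$ derivatives suffice to bound the volume of the solutions with $\rho_i\le\delta_i$ by $C\delta_1\cdots\delta_\ell$.

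\section{\bf Morse-Bott vector fields and sections of finite type}

Let $n=\dim B$ and $m=\dim P$. We fix Riemannian metrics with $|d\pi|\le1$, which is achieved by adding to a metric on $P$ the pull-back of one on $B$. We write $\|T\|$ for the mass measure of a current $T$, and $C$ for constants which may change from line to line.

\begin{definition}\label{MB}
A complete vertical vector field $X$ is Morse-Bott if the following hold over a neighborhood of each point of $B$.
\begin{itemize}
\item[(a)] The zero set of $X$ is a finite disjoint union of connected submanifolds $F$, each proper over the base. For $q\in F$, the spectrum of the linearization of $X$ on $T_qP/T_qF$ has distance $\lambda(q)>0$ from the imaginary axis.
\item[(b)] There is a smooth function $f$, constant on each $F\cap\pi^{-1}(b)$, such that $(\pi,f)$ is proper and $Xf>0$ wherever $X\neq0$.
\end{itemize}
\end{definition}

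Our statements are local in $B$, so we assume that (a) and (b) hold over all of $B$.

\begin{example}
The definition covers the fields of \cite{Ci}, which are locally modelled on the gradient of a proper Morse-Bott function with finitely many critical manifolds. It also covers the flow $e^{tA}$ on $\mathbb P(E)$, where $A$ is a self-adjoint bundle endomorphism whose eigenvalues have constant multiplicities. In general this flow is neither tame nor horizontally constant.
\end{example}

Put $\tau^\pm(p)=\lim_{t\ra\pm\infty}\Phi_t(p)$ when the limit exists, and
\begin{gather*}
S(F)=(\tau^+)^{-1}(F),\qquad U(F)=(\tau^-)^{-1}(F),\qquad U(q)=(\tau^-)^{-1}(q),\\
\sR=\{(p,p')\in P\times P~|~\tau^+(p)=\tau^-(p')\}.
\end{gather*}
Let $\tau_F=\tau^+\circ\phi_0$ on $\phi_0^{-1}(S(F))$. The next statement is proved in Appendix \ref{app}.

\begin{prop}\label{loc}
Let $q\in F$ and $0<\mu<\lambda(q)$. There are coordinates $(x,y,z)$ centered at $q$ and a box $V=\{|x|,|y|,|z|<r'\}$ with the following properties, where $p=(x,y,z)$ and $p'=(x',y',z')$ range over $V$.
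\begin{itemize}
\item[(a)] In $V$ one has $S(F)=\{x=0\}$ and $U(F)=\{y=0\}$. On these sets $\tau^+$, respectively $\tau^-$, equals $(0,0,z)$. Also, $(p,p')\in\sR$ if and only if $(x,y',z'-z)=0$.
\item[(b)] For $T\ge1$, one has $p'=\Phi_T(p)$ if and only if
\[(x,y',z'-z)=(R_x,R_y,R_z)(x',y,z,T).\]
The right hand side is smooth, it is $O(e^{-\mu T})$ together with each of its partial derivatives, and $\det\partial_{x'}R_x>0$.
\end{itemize}
\end{prop}

For any pair in $\sR$, the points $\Phi_a(p)$ and $\Phi_{-a}(p')$ lie in such a box when $a$ is large. Hence $S(F)$, $U(F)$ and $\sR$ are submanifolds. We put $k_F=\codim S(F)$. Let $E=(x,y',z'-z)$, computed from the coordinates of $\Phi_a(p)$ and $\Phi_{-a}(p')$. This is a submersion to $\bR^m$. On a fixed neighborhood of the pair, and for all large $T$,
\begin{equation}\label{graph}
(p,p')\in\sR\iff E(p,p')=0,\qquad p'=\Phi_T(p)\iff E(p,p')=R(p,p',T),
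\end{equation}
where $R$ and each of its derivatives are $O(e^{-\mu T})$.

The \emph{multiplicity} of a smooth germ $g:(\bR^N,0)\ra(\bR^N,0)$ is
\[\mult g=\dim_\bR\bR[[u_1,\dots,u_N]]/(g_1,\dots,g_N),\]
where the $g_i$ stand for their Taylor series. For a germ $g:(Y,w)\ra(\bR^N,0)$ on any manifold, $\mult g$ is the least multiplicity of its restrictions to $N$-dimensional submanifolds through $w$. It is $\infty$ if $\dim Y<N$. It is unchanged when $g$ is multiplied by an invertible matrix of functions, and it equals $1$ exactly when $g$ is a submersion. For $N=1$ it is the order of vanishing.

\begin{lemma}\label{elim}
Let $g=(g',g'')$ be a germ on $Y'\times Y''$. If $g'$ depends only on $Y'$ and $g''$ is a submersion along $Y''$, then $\mult g\le\mult g'$.
\end{lemma}
\begin{proof}
Restrict $g$ to the product of a submanifold which computes $\mult g'$ and a submanifold of $Y''$ on which $g''$ is a local diffeomorphism. The components of $g''$ can then replace the second group of coordinates, so the two quotient algebras are isomorphic.
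\end{proof}

A \emph{chain} of length $\ell\ge1$ over $b\in B$ is a tuple $c=(b,p_1,\dots,p_{\ell-1})$, with $X(p_i)\ne0$ for $1\le i<\ell$, such that for $p_0=\phi_0(b)$ and some $F$,
\begin{equation}\label{chain}
(p_{i-1},p_i)\in\sR\quad(1\le i<\ell),\qquad p_{\ell-1}\in S(F).
\end{equation}
Its break points are $q_i=\tau^+(p_{i-1})$, $1\le i\le\ell$. Any $p_\ell\in U(q_\ell)$ is called an \emph{end} of $c$, and $(c,p_\ell)$ is a \emph{completed chain}. Let $H_i$ be the germ at $p_i$ of the level set of $f$. Local equations of $\sR$ and $S(F)$ turn (\ref{chain}) into the vanishing of a germ
\[g_c:(B\times H_1\times\dots\times H_{\ell-1},c)\ra(\bR^{(\ell-1)m+k_F},0).\]

\begin{definition}\label{ft}
The multiplicity of $c$ is $\nu(c)=\mult g_c$. The section $\phi_0$ has finite type if $\nu(c)<\infty$ for every chain $c$.
\end{definition}

Conditions (\ref{chain}) are invariant under moving each $p_i$ along its orbit, so any hypersurfaces transversal to $X$ give the same number. For a chain of length one, $\nu(b)$ is the multiplicity of the contact of $\phi_0$ with $S(F)$ at $b$. Under one half of the Smale condition of \cite{La,Ci}, only these chains matter.

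\begin{prop}\label{smale}
Suppose that $U(q)\pitchfork S(F)$ for every zero $q$ and every $F$. Then $\nu(c)\le\nu(b)$ for every chain $c$ over $b$. In particular, under the hypotheses of \cite[Theorem 1.1]{Ci}, all chains have multiplicity one.
\end{prop}
\begin{proof}
Passing from $(b,\dots,p_{i-1})$ to $(b,\dots,p_i)$ adds the variable $p_i\in H_i$. It adds the equations $y'=0$, $z'=z$ from (\ref{graph}) and the condition $p_i\in S(F')$, where $q_{i+1}\in F'$. With the old variables fixed, these say that $p_i\in U(q_i)\cap S(F')$. The intersection is transversal, and remains so inside $H_i$ because $X$ is tangent to both manifolds. Lemma \ref{elim} and induction finish the proof.
\end{proof}

Chains describe all limits of long trajectories. This too is proved in Appendix \ref{app}.

\begin{prop}\label{cpt}
Let $t_j\ra\infty$ and $\phi_{t_j}(b_j)\ra p$. After passing to a subsequence, there are a completed chain $(b,p_1,\dots,p_\ell)$ with $p_\ell=p$ and decompositions $t_j=T_{j,1}+\dots+T_{j,\ell}$ such that $b_j\ra b$ and, for every $i$,
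\[T_{j,i}\ra\infty,\qquad\phi_{T_{j,1}+\dots+T_{j,i}}(b_j)\ra p_i.\]
\end{prop}

\section{\bf Zero sets of maps of finite multiplicity}

There is no flow in this section. We denote by $\Omega_r$ the cube $(-r,r)^j$, in any dimension $j$, and measure matrices by the operator norm for the maximum norms. Fix an integer $\nu\ge1$. A map $h$ on $\Omega_r$ is \emph{$\ve$-close} to a smooth germ $g$ at $0$ if $r\le\ve$, $h$ is of class $C^\nu$, and
\[|\partial^\alpha h(w)-\partial^\alpha g(0)|\le\ve,\qquad\forall w\in\Omega_r,\ |\alpha|\le\nu.\]

The first lemma is a $C^\nu$ relative of the estimates of Binyamini and Novikov \cite{BN} for holomorphic maps. Kergin interpolation has been used to handle colliding zeros in \cite{GS,AL}.

\begin{lemma}\label{sub}
Let $g:(\bR^N,0)\ra(\bR^N,0)$ have multiplicity at most $\nu$. There are $\ve,C>0$ such that, for every $h$ which is $\ve$-close to $g$ and every $\delta\ge0$, the set $\{|h|\le\delta^\nu\}$ is covered by $\nu$ closed balls of radius $C\delta$. In particular, $h$ has at most $\nu$ zeros.
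\end{lemma}
\begin{proof}
Let $\mathscr P$ be the space of polynomials of degree at most $\nu$, and let $J$ take a function to its Taylor polynomial of order $\nu$ at $0$. By hypothesis there is a subspace $\mathscr P_0\subset\mathscr P$ of dimension at most $\nu$ such that the map
\begin{equation}\label{onto}
\mathscr P_0\times\mathscr P^N\ra\mathscr P,\qquad(a_0,a)\mapsto a_0+J(a\cdot g)
\end{equation}
is onto. Take distinct points $u^0,\dots,u^\nu$ in $\{|h|\le\delta^\nu\}$, with least mutual distance $s$. The Kergin polynomial of a $C^\nu$ function $\psi$ is
\[\Pi\psi(u)=\sum_{j=0}^\nu\int_{\Delta_j}D^j\psi(t_0u^0+\dots+t_ju^j)(u-u^0,\dots,u-u^{j-1})\,dt,\]
where the simplex $\Delta_j$ has volume $1/j!$. It lies in $\mathscr P$ and agrees with $\psi$ at every $u^i$ \cite{MM}. The formula gives $|\Pi(a\cdot h)-J(a\cdot g)|\le C\ve|a|$. So for small $\ve$, the map (\ref{onto}) with $\Pi(a\cdot h)$ in place of $J(a\cdot g)$ has a right inverse bounded independently of $h$ and of the points.

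Choose a unit vector $\theta\in\bR^{\nu+1}$ with $\sum\theta_ia_0(u^i)=0$ for all $a_0\in\mathscr P_0$. The polynomial
\[L(u)=\sum_i\theta_i\prod_{j\ne i}\frac{\langle u-u^j,u^i-u^j\rangle}{|u^i-u^j|^2}\]
has norm at most $Cs^{-\nu}$ and satisfies $L(u^i)=\theta_i$. Write $L=a_0+\Pi(a\cdot h)$ with $|a|\le Cs^{-\nu}$. Then
\[1=\sum_i\theta_iL(u^i)=\sum_i\theta_i\,a(u^i)\cdot h(u^i)\le Cs^{-\nu}\delta^\nu.\]
Thus $s\le C\delta$. A maximal subset of $\{|h|\le\delta^\nu\}$ with mutual distances greater than $C\delta$ therefore has at most $\nu$ points. These are the centers of the required balls.
\end{proof}

Now let $g(u,v)$ be a smooth germ $(\bR^N\times\bR^e,0)\ra(\bR^N,0)$ with $\mult g(\cdot,0)\le\nu$. For a linear map $M:\bR^N\ra\bR^e$ and $c\in\bR^e$ put
\[L_M(u,v)=v-Mu,\qquad h_{M,c}(u)=h(u,c+Mu).\]
So $h_{M,c}$ is the restriction of $h$ to $L_M^{-1}(c)$. By the chain rule we can fix $0<\ve<1$ with the following property. If $h$ is $\ve$-close to $g$ on $\Omega_{3r}$, $\|M\|\le\ve$ and $c\in\Omega_{2r}$, then Lemma \ref{sub} for $g(\cdot,0)$ applies to $h_{M,c}$ on $\Omega_r$.

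Let $dL_M$ be the pull-back by $L_M$ of the volume form of $\bR^e$. Up to sign, its coefficients are the minors of $M$ of all sizes, and these are linearly independent polynomials in $M$. Hence there is a finite set $\mathscr M$ of maps of norm at most $\ve$ such that the forms $dL_M$, $M\in\mathscr M$, span $\Lambda^e(\bR^{N+e})^*$.

\begin{prop}\label{vol}
Let $h$ be $\ve$-close to $g$ on $\Omega_{3r}$, and let $Z\subset\Omega_r\cap h^{-1}(0)$ be a submanifold of dimension $e$. The following hold with $C$ independent of $h$ and $Z$.
\begin{itemize}
\item[(a)] $\cH^e(Z)\le C$.
\item[(b)] Suppose that $v=(v',\rho)\in\bR^d\times\bR^\ell$ and
\[h=h_0(u,v')+\sum_{i=1}^\ell h_i(u,v',\rho_i),\qquad|h_i|\le|\rho_i|^\nu\quad(1\le i\le \ell).\]
Then for all $\delta_1,\dots,\delta_\ell>0$,
\[\cH^e\bigl(Z\cap\{|\rho_1|\le\delta_1,\dots,|\rho_\ell|\le\delta_\ell\}\bigr)\le C\delta_1\cdots\delta_\ell.\]
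\end{itemize}
\end{prop}
\begin{proof}
Each $L_M$ is at most $\nu$-to-one on $Z$. For a $\sigma$-compact set $Z'\subset Z$, the area formula gives
\[\cH^e(Z')\le C\sum_{M\in\mathscr M}\int_{Z'}|dL_M|\le C\nu\sum_{M\in\mathscr M}\cH^e(L_M(Z')).\]
This proves (a). Compare \cite{Ba} for $N=1$.

Let $Z'$ be the set in (b), and renumber so that $\delta_1\ge\dots\ge\delta_\ell$. Fix $M\in\mathscr M$. Let $S_i$ be the projection of $L_M(Z')$ to the first $d+i$ coordinates. These sets are $\sigma$-compact and $S_0$ is bounded. By Fubini's theorem, it suffices to show that each fiber of $S_i\ra S_{i-1}$ has length at most $C\delta_i$.

Fix a point of $S_{i-1}$ and complete it by zeros to $c\in\bR^e$. Let $M'$ be obtained from $M$ by replacing the rows $d+i,\dots,d+\ell$ with zeros. If $(u,v',\rho)\in Z'$ lies over the chosen point, then $c+M'u=(v',\rho_1,\dots,\rho_{i-1},0,\dots,0)$. Since $h(u,v',\rho)=0$,
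\[|h_{M',c}(u)|=\Bigl|\sum_{j\ge i}h_j(u,v',\rho_j)\Bigr|\le\ell\,\delta_i^\nu.\]
By Lemma \ref{sub}, $u$ lies in one of $\nu$ balls of radius $C\delta_i$ determined by $h_{M',c}$. The next coordinate of $L_M$ is $\rho_i-(Mu)_{d+i}$, so it lies in one of $\nu$ intervals of length $C\delta_i$.
\end{proof}

The zero set of $g$ itself may be singular. We control it by the Jacobian extensions of Thom and Boardman.

\begin{lemma}\label{strat}
Near $0$, the set $g^{-1}(0)$ is contained in a countable union of submanifolds of dimension $e$.
\end{lemma}
\begin{proof}
Let $\mathscr A$ be the countable ring generated by $1$, the components of $g$ and all their partial derivatives. Let $w$ be a zero of $g$ near $0$ and put $I=\{a\in\mathscr A~|~a(w)=0\}$. Choose $a_1,\dots,a_j\in I$ whose $u$-differentials at $w$ are independent, with $j$ maximal. It suffices to show that $j=N$, since $w$ is then a regular point of one of the countably many sets $\{a_1=\dots=a_N=0\}$.

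Suppose that $j<N$. After renumbering the $u_i$, the formula
\[Ya=\det\frac{\partial(a_1,\dots,a_j,a)}{\partial(u_1,\dots,u_{j+1})}\]
defines a vector field which is tangent to $\{v=\mathrm{const}\}$ and nonzero at $w$. By maximality, $Y(I)\subset I$. So $g$ vanishes to infinite order at $w$ along the integral curve of $Y$. On the arc of length $s$ starting at $w$ we get $|g|=O(s^{2\nu})$. By Lemma \ref{sub}, this arc is covered by $\nu$ balls of radius $O(s^2)$, which is impossible for small $s$.
\end{proof}

A regular zero set $h^{-1}(0)$ in an oriented manifold is oriented as follows: a top degree form $\theta$ on it is positive if $dh_1\wedge\dots\wedge dh_N\wedge\theta$ is positive. The next lemma is a version, in our setting, of the divisor of \cite{HS}. We use the Federer-Fleming closure theorem \cite[4.2.16--17]{Fe}: a weak limit of locally integral cycles with locally bounded masses is a locally integral cycle.

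\begin{lemma}\label{div}
Let $Y$ be an oriented manifold and let $g:Y\ra\bR^N$ have finite multiplicity at each zero. There is a unique locally integral cycle $\Div g$, supported in $g^{-1}(0)$, with the following property. If $h_j\ra g$ in $C^\infty_{\rm loc}$ and $0$ is a regular value of each $h_j$, then $[h_j^{-1}(0)]\ra\Div g$ weakly, with locally bounded masses.
\end{lemma}
\begin{proof}
Such sequences exist by Sard's theorem. We work near a zero, in coordinates $(u,v)$ as above. The masses are bounded by Proposition \ref{vol}(a). Every test form is a sum of forms $\psi\,dL_M$ with $M\in\mathscr M$. Up to the orientation sign of the chart,
\[[h_j^{-1}(0)](\psi\,dL_M)=\int_{\bR^e}\ \sum_{(h_j)_{M,c}(u)=0}\sgn\det d_u(h_j)_{M,c}\ \psi(u,c+Mu)\,dc.\]
For almost every $c$, all these zeros are nondegenerate. For large $j$ there are at most $\nu$ of them. Those which contribute accumulate only at the finitely many zeros of $g_{M,c}$, and their signed count near such a zero $u$ is eventually the local degree $\deg_ug_{M,c}$. So the integrand converges boundedly to $\sum_u\deg_u(g_{M,c})\,\psi(u,c+Mu)$. The limit of the currents therefore exists and does not depend on the sequence. The closure theorem completes the proof.
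\end{proof}

If $A$ is an invertible matrix of functions, the sequence $Ah_j$ shows that $\Div(Ag)=(\sgn\det A)\Div g$.

\section{\bf Geometric atomicity with a rate}

From now until the end of Section \ref{Snc}, $\phi_0$ has finite type. Put $\phi(t,b)=\phi_t(b)$. Finiteness of the second quantity below is geometric atomicity in the sense of \cite{HL2,Ci}.

\begin{theorem}\label{atom}
For every compact $Q\subset P$ there are $C,\kappa>0$ such that for all $t\ge0$,
\[\cH^n(\phi_t(B)\cap Q)\le C,\qquad\cH^{n+1}\bigl(\phi([t,\infty)\times B)\cap Q\bigr)\le Ce^{-\kappa t}.\]
If $\nu(c)\le\nu$ and $\lambda(q)\ge\lambda$ for all chains and zeros over $\pi(Q)$, every $\kappa<\lambda/\nu$ is allowed. Moreover, the ends of the chains of length at least $2$ form an $\cH^n$-null subset of $P$.
\end{theorem}

We first prove a local version.

\begin{lemma}\label{chart}
Let $\hat c=(c,p_\ell)$ be a completed chain of length $\ell$, and let $0<\kappa<\min_i\lambda(q_i)/\nu(c)$. There are an open neighborhood $O$ of $\hat c$ in $B\times P^\ell$ and constants $T_0,C$ with the following properties. Let $A_t$ be the set of last entries of those points of $O$ which have the form
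\[\bigl(b,\phi_{T_1}(b),\phi_{T_1+T_2}(b),\dots,\phi_{T_1+\dots+T_\ell}(b)\bigr),\qquad T_i\ge T_0,\quad\textstyle\sum T_i=t.\]
Then $\cH^n(A_t)\le C$ and $\cH^{n+1}(\bigcup_{s\ge t}A_s)\le Ce^{-\kappa t}$. If $\ell\ge2$, the ends of the completed chains in $O$ form an $\cH^n$-null set.
\end{lemma}
\begin{proof}
Let $W=B\times H_1\times\dots\times H_{\ell-1}\times P$. It is enough to prove the statements for a neighborhood of $\hat c$ in $W$. Indeed, moving each of $p_1,\dots,p_{\ell-1}$ along the flow for a time in $(-1,1)$ sweeps out an open set $O$. This operation preserves completed chains, changes each $T_i$ by at most $2$, and changes neither $\sum T_i$ nor $p_\ell$.

Put $\nu=\nu(c)$, and choose $\kappa'>\kappa$ and $\mu$ with $\nu\kappa'<\mu<\min_i\lambda(q_i)$. Apply (\ref{graph}) to the $\ell$ pairs $(p_{i-1},p_i)$. For $w\in W$ near $\hat c$ and large $T_i$, the relations $p_i=\Phi_{T_i}(p_{i-1})$, $1\le i\le\ell$, become a system of $N=\ell m$ equations
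\begin{equation}\label{sys}
G_0(w)+\sum_{i=1}^\ell G_i(w,T_i)=0.
\end{equation}
For $i\geq1$, the map $G_i$ and its derivatives are $O(e^{-\mu T_i})$. The completed chains near $\hat c$ are the zeros of $G_0$. This map consists of $g_c$ and the equations $y'=0$, $z'=z$ for the last pair, which are submersive in $p_\ell$. Hence $\mult G_0\le\nu$ by Lemma \ref{elim}. Choose coordinates $w=(u,v')\in\bR^N\times\bR^d$ centered at $\hat c$ with $\mult G_0(\cdot,0)\le\nu$. Here
\[d=\dim W-N=n+1-\ell.\]
If $\ell\ge2$ then $d<n$, and the last assertion follows from Lemma \ref{strat}.

A solution of (\ref{sys}) is determined by $(b,T_1,\dots,T_\ell)$, subject only to open conditions and to $\phi_{T_1+\dots+T_i}(b)\in H_i$ for $i<\ell$. Since $X\pitchfork H_i$, the solutions form a submanifold $Z$ of dimension $n+1$, on which $(b,\sum T_i)$ is a local diffeomorphism to $B\times\bR$.

Substitute $\rho_i=e^{-\kappa'T_i}$. Let $h_i(w,\rho_i)=G_i(w,T_i)$ for $\rho_i>0$, and $h_i=0$ for $\rho_i\le0$. Then
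\[\partial_w^\alpha\partial_{\rho_i}^jh_i=O\bigl(|\rho_i|^{\mu/\kappa'-j}\bigr),\qquad\mu/\kappa'>\nu.\]
So $h_i$ is of class $C^\nu$ and its $\nu$-jet vanishes on $\{\rho_i=0\}$. On a small cube, $h=G_0+\sum h_i$ therefore satisfies the hypotheses of Proposition \ref{vol}(b), with $g(w,\rho)=G_0(w)$ and $e=n+1$. The map $(w,\rho)\mapsto p_\ell$ is Lipschitz. Sorting the solutions by the integer parts $j_i$ of the $T_i$, we obtain
\[\cH^{n+1}\Bigl(\bigcup_{s\ge t}A_s\Bigr)\le C\sum_{\substack{j_1,\dots,j_\ell\ge0\\ j_1+\dots+j_\ell\ge t-\ell}}e^{-\kappa'(j_1+\dots+j_\ell)}\le Ce^{-\kappa t}.\]

To bound $\cH^n(A_t)$, repeat the substitution with an exponent $0<\kappa''<\mu/(\nu\ell)$ in place of $\kappa'$. Now the $h_i$ are of class $C^{\nu\ell}$, with vanishing jets on $\{\rho_i=0\}$. The germ $\tilde g=(G_0,\rho_1\cdots\rho_\ell)$ has multiplicity at most $\nu\ell$ on the subspace $\{v'=0,\ \rho_1=\dots=\rho_\ell\}$, because its algebra there is the tensor product of that of $G_0(\cdot,0)$ with $\bR[[\rho_1]]/(\rho_1^\ell)$. The $n$-manifold $Z\cap\{\sum T_i=t\}$ lies in the zero set of
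\[\bigl(h,\ \rho_1\cdots\rho_\ell-e^{-\kappa''t}\bigr).\]
In linear coordinates adapted to that subspace, this map is $\ve$-close to $\tilde g$ to order $\nu\ell$, on a fixed small cube and for all large $t$. Proposition \ref{vol}(a) gives the bound, after we shrink the neighborhood and increase $T_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{atom}]
Apply Lemma \ref{chart} to every completed chain over $\pi(Q)$. If $\lambda$, $\nu$ and $\kappa<\lambda/\nu$ are given, use this $\kappa$ each time. Since each $B\times P^\ell$ is second countable, countably many of the neighborhoods, $O_1,O_2,\dots$, cover all these completed chains. Let $A_t^1,A_t^2,\dots$ be the corresponding sets.

We claim that for some $j$,
\[\phi_t(B)\cap Q\subset A_t^1\cup\dots\cup A_t^j,\qquad\forall t\ge j.\]
Otherwise there are $t_j\ge j$ and points $\phi_{t_j}(b_j)\in Q$ outside $A^1_{t_j}\cup\dots\cup A_{t_j}^j$. A subsequence converges, in the sense of Proposition \ref{cpt}, to a completed chain over $\pi(Q)$. That chain lies in some $O_i$, so the terms of the subsequence eventually lie in $A^i_{t_j}$. This is a contradiction.

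The claim gives both estimates for $t\ge j$, with the least of the first $j$ exponents. They extend to $t\ge0$ because $[0,j]\times\pi(Q)$ is compact. The last assertion follows by covering all completed chains of length at least $2$ with countably many neighborhoods from Lemma \ref{chart}.
\end{proof}

\section{\bf The homotopy formula with multiplicities}

We first define the right hand side of (\ref{lim}). Let $\phi_0(b)\in S(F)$. Take a box $V$ at $\tau_F(b)$ as in Proposition \ref{loc}, and a time $a$ with $\phi_a(b)\in V$. Near $b$, the map $x\circ\phi_a$ has finite multiplicity at its zeros, which are chains of length one. We set
\[D_F=\phi_0^*[S(F)]:=\Div(x\circ\phi_a)\qquad\text{near }b.\]
By the comment after Lemma \ref{div}, this depends only on the coorientation of $S(F)$ given by $x$. Thus $D_F$ is a rectifiable current carried by $\phi_0^{-1}(S(F))$ and twisted by this coorientation. Where $\phi_0\pitchfork S(F)$, it is $[\phi_0^{-1}(S(F))]$.

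The coordinate $x$ also orients the fibers of $U(F)\ra F$, over which we integrate with the fiber first convention. The two signs cancel in
\begin{equation}\label{res}
\bigl(\Res_F^u(\omega)D_F\bigr)(\eta):=D_F\Bigl(\tau_F^*\Bigl(\int_{U(F)/F}\omega\Bigr)\wedge\eta\Bigr).
\end{equation}
Without the Smale condition, the fiber integral need not be smooth. We read (\ref{res}) as an iterated integral, first over $U(\tau_F(b))$ and then with respect to $\|D_F\|$, the forms being evaluated on the tangent planes of $D_F$. Its absolute convergence is part of the theorem.

\begin{proof}[Proof of Theorem \ref{main}]
\emph{Step 1: existence of the limit.} The map $\phi$ has zero Jacobian where $X(\phi_0(b))=0$. It is injective elsewhere, because $\pi\circ\phi_t=\mathrm{id}$ and $Xf>0$. By Theorem \ref{atom} and the area formula, the currents
\[\Gamma_t=(\phi_t)_*[B],\qquad\Theta_t=\phi_*\bigl([t,\infty)\times B\bigr)\]
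in $P$ satisfy, for compact $Q$,
\begin{equation}\label{mass}
\|\Gamma_t\|(Q)\le C,\qquad\|\Theta_t\|(Q)\le Ce^{-\kappa t}.
\end{equation}
By Stokes' theorem, $\Gamma_s-\Gamma_t=\partial(\Theta_t-\Theta_s)$. Hence $\Gamma_s$ converges, as $s\ra\infty$, to
\begin{equation}\label{ker}
\Gamma_\infty=\Gamma_t+\partial\Theta_t.
\end{equation}
By the closure theorem, $\Gamma_\infty$ is a locally integral cycle, so $\|\Gamma_\infty\|$ vanishes on $\cH^n$-null sets. By Proposition \ref{cpt}, every point of its support is an end of a chain. Theorem \ref{atom} now shows that $\Gamma_\infty$ is carried by the ends of the chains of length one. These form the disjoint union of the sets
\[\Lambda_F=\bigcup_{b\in\phi_0^{-1}(S(F))}U(\tau_F(b)).\]

\emph{Step 2: the limit near $\Lambda_F$.} Let $p\in\Lambda_F$. Take a box $V$ at $\tau^-(p)$, a time $a$ and a neighborhood $B'$ of $\pi(p)$ such that $\Phi_{-a}(p)\in V$ and $\phi_a(B')$ is relatively compact in $V$. Then $O=\Phi_a(V)\cap\pi^{-1}(B')$ is a neighborhood of $p$. Write $\phi_a(b)=(x(b),y(b),z(b))$. On $Y=\{|x'|<r'\}\times B'$ define, for large $t$,
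\[h_t(x',b)=x(b)-R_x,\qquad\Psi_t(x',b)=\Phi_a\bigl(x',R_y,z(b)+R_z\bigr),\]
where $R_x,R_y,R_z$ are evaluated at $(x',y(b),z(b),t-2a)$. These maps converge in $C^\infty_{\rm loc}$ to $h_\infty=x(b)$ and $\Psi_\infty=\Phi_a(x',0,z(b))$.

By Proposition \ref{loc}, $\Psi_t$ maps $h_t^{-1}(0)$ bijectively onto $\phi_t(B)\cap O$, and $\Psi_\infty$ maps $h_\infty^{-1}(0)$ bijectively onto $\Lambda_F\cap O$. All the inverses are restrictions of the one smooth map $(x\circ\Phi_{-a},\pi):O\ra Y$. So a test form on $O$ involves only a fixed compact part of $Y$.

The determinant of $\partial_{x'}h_t$ has sign $(-1)^{k_F}$. Hence $0$ is a regular value of $h_t$, and $\Gamma_t=(-1)^{k_F}(\Psi_t)_*[h_t^{-1}(0)]$ in $O$. Approximating $0$ by regular values of $x(b)$, and interchanging $dx$ with $dx'$, gives $\Div h_\infty=(-1)^{k_F}[\bR^{k_F}]\times D_F$ in $Y$. Lemma \ref{div}, including its mass bound, yields
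\begin{equation}\label{prod}
\Gamma_\infty=(\Psi_\infty)_*\bigl([\bR^{k_F}]\times D_F\bigr)\qquad\text{in }O.
\end{equation}

\emph{Step 3: the residues.} The map $(x',z)\mapsto\Phi_a(x',0,z)$ is a chart of $U(F)$ in which $\tau^-$ is the projection to $z$. So (\ref{prod}) says that $\pi$ fibers the part of $\Gamma_\infty$ on $\Lambda_F$ over $D_F$. The fibers are the $U(\tau_F(b))$, the orientation is fiber first, and the multiplicities are those of $D_F$.

For a test form $\eta$ on $B$, the form $\alpha=\omega\wedge\pi^*\eta$ has compact support and is therefore $\|\Gamma_\infty\|$-integrable. Split $\Lambda_F$ into countably many Borel pieces, each contained in some $O$, and apply Fubini's theorem to (\ref{prod}). It follows that (\ref{res}) converges absolutely and that
\[\Gamma_\infty(\alpha)=\sum_F\bigl(\Res^u_F(\omega)D_F\bigr)(\eta).\]
The terms with $k_F>k$ vanish by degree. Since $\Gamma_t(\alpha)=\int_B\phi_t^*\omega\wedge\eta$, this proves (\ref{lim}). As $|d\pi|\le1$, the coarea formula also gives
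\[\int\cH^{k_F}\bigl(U(\tau_F(b))\cap Q\bigr)\,d\|D_F\|(b)\le\|\Gamma_\infty\|(Q).\]
If $Q$ is a compact neighborhood of $F\cap\pi^{-1}(K)$, the integrand has a positive lower bound over $K$. Hence $\|D_F\|(K)<\infty$.

\emph{Step 4: the estimates.} Let $Q=\supp\omega\cap\pi^{-1}(K)$. By (\ref{ker}),
\begin{equation}\label{stokes}
(\Gamma_\infty-\Gamma_t)(\alpha)=\Theta_t\bigl(d\omega\wedge\pi^*\eta+(-1)^k\omega\wedge\pi^*d\eta\bigr).
\end{equation}
Together with (\ref{mass}), this gives (b) and (c).

For a form $\beta$ on $B$ of degree $n-k+1$, one has $\phi^*(\omega\wedge\pi^*\beta)=dt\wedge\phi_t^*(\iota_X\omega)\wedge\beta$. From this and its analogue for $\phi_t$ we get the pointwise bounds
\begin{equation}\label{jac}
|\phi_t^*(\iota_X\omega)|\le C\,(|\omega|\circ\phi)\operatorname{Jac}\phi,\qquad|\phi_t^*\omega|\le C\,(|\omega|\circ\phi_t)\operatorname{Jac}\phi_t.
\end{equation}
The second one bounds $\phi_t^*\omega$ in $L^1(K)$. By the first, the functions $\beta_j=\int_j^{j+1}|\phi_t^*(\iota_X\omega)|\,dt$ satisfy $\|\beta_j\|_{L^1(K)}\le Ce^{-\kappa j}$. Since $(\pi,f)$ is proper, all orbit segments from $\phi_0(K)$ to $Q$ lie in one compact set. Gronwall's inequality therefore gives $\|\beta_j\|_{L^\infty(K)}\le Ce^{Lj}$ for some $L>0$. Consequently
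\[\|\beta_j\|_{L^p(K)}^p\le Ce^{((p-1)L-\kappa)j},\]
and $\sum_j\|\beta_j\|_{L^p(K)}<\infty$ for $1\le p<1+\kappa/L$. The same applies to $d\omega$, which proves (a). Finally, (\ref{hom}) is (\ref{stokes}) at $t=0$.
\end{proof}

\section{\bf Forms with non-compact support}\label{Snc}

\begin{theorem}\label{nc}
Let $X$ and $\phi_0$ be as in Theorem \ref{main}, let $K\subset B$ be compact, and let $\omega\in\Omega^k(P)$ satisfy
\begin{equation}\label{tuple}
\int_{\phi([0,\infty)\times K)}\bigl(|\omega|+|d\omega|\bigr)\,d\cH^{n+1}<\infty.
\end{equation}
Suppose that there are compactly supported smooth functions $0\le\chi_j\le1$ on $P$, with $|d\chi_j|\le1$ on $\pi^{-1}(K)$, which are eventually equal to $1$ near each point of $\pi^{-1}(K)$. Then, over the interior of $K$, the forms $\sT(\omega)$ and $\sT(d\omega)$ are integrable, $\phi_t^*\omega$ converges in the flat norm, (\ref{hom}) holds, and
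\[\lim_{t\ra\infty}\phi_t^*\omega=\lim_{j\ra\infty}\sum_{k_F\le k}\Res_F^u(\chi_j\omega)\,\phi_0^*[S(F)].\]
If the integrals (\ref{res}) converge absolutely, the $\chi_j$ can be omitted.
\end{theorem}
\begin{proof}
Integrability follows from (\ref{jac}) and (\ref{tuple}). Let $\alpha=\omega\wedge\pi^*\eta$ with $\supp\eta\subset K$. By (\ref{ker}),
\[\Gamma_\infty(\chi_j\alpha)=\Gamma_t(\chi_j\alpha)+\Theta_t(d\chi_j\wedge\alpha+\chi_j\,d\alpha).\]
By dominated convergence, the right hand side tends to $\Gamma_t(\alpha)+\Theta_t(d\alpha)$. So the left hand side, which is computed by (\ref{lim}), has a limit. This limit differs from $\int_B\phi_t^*\omega\wedge\eta$ by $\Theta_t(d\alpha)$, which is $o(1)(\sup|\eta|+\sup|d\eta|)$ as $t\ra\infty$ by (\ref{tuple}). Taking $t=0$ gives (\ref{hom}). The last assertion is again dominated convergence.
\end{proof}

\begin{remark}
If $(g,\omega,X,\phi_0)$ is a strongly atomic tuple in the sense of \cite{Ci}, then (\ref{tuple}) holds for the metric $g+\pi^*\phi_0^*g$. The $\chi_j$ are the cut-off functions through which completeness enters in \cite[\S5]{Ci}, where the residues are likewise defined by truncation. The integrability along unstable manifolds assumed there is not needed for the formula displayed in the theorem.
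\end{remark}

\section{\bf Generic gradients and superconnections}

Let $f$ be a Morse-Bott function on a closed, oriented Riemannian manifold $M$, with gradient flow $\varphi_t$. Call the metric \emph{regular} if $U(F)\pitchfork S(F')$ for all $F,F'$, and all iterated fiber products of the spaces of trajectories over the critical manifolds are cut out transversally. Morse-Bott-Smale metrics are regular. In contrast with the Smale condition, regularity holds for a generic metric, whatever $f$ is \cite[Proposition 8.4]{Zh}.

\begin{corollary}\label{gen}
Let the metric be regular, and let $\lambda$ be the least absolute value of a nonzero eigenvalue of the Hessian of $f$ on the critical set. Then the stable manifolds have finite volume. For every smooth form $\omega$ and every $0<\kappa<\lambda$ one has, in the flat norm,
\[\boxed{\varphi_t^*\omega=\sum_F(\tau^+)^*\Bigl(\int_{U(F)/F}\omega\Bigr)[S(F)]+O(e^{-\kappa t}).}\]
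\end{corollary}
\begin{proof}
As in \cite[\S4]{Ci}, take $B=M$, $P=B\times M$ and the diagonal section. Write the points of a chain as $p_i=(b_i,m_i)$. The equations which involve only the $m_i$ define one of the fiber products, so they are submersive. The equations $b\in S(F_1)$ and, if $\ell\ge2$, $\tau^+(b)=\tau^-(m_1)$ are submersive in $b$. The remaining ones say that $b_i=b$. All chains thus have multiplicity one, and Theorem \ref{main} applies.
\end{proof}

Next let $E=E^+\oplus E^-$ be a hermitian bundle over $B$ with a compatible graded connection $\nabla$, and let $A:E^+\ra E^-$ be a bundle map. Denote by $\ch(\nabla,sA)$ the Chern character form of the associated superconnection. Quillen \cite{Qu0} asked when it converges as $s\ra\infty$. An answer was given in \cite[\S9]{Ci} for $A$ transversal to the strata $\Sigma_j=\{\dim\ker=j\}$ of $\operatorname{Hom}(E^+,E^-)$.

\begin{corollary}
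Suppose that the local equations of each $\Sigma_j$, composed with $A$, have multiplicity at most $\nu$ at every point of $A^{-1}(\Sigma_j)$. Then for every $0<\kappa<1/\nu$, locally in the flat norm,
\[\boxed{\ch(\nabla,sA)=\sum_j\Res_j\,A^*[\Sigma_j]+O(s^{-\kappa}),}\]
where the $\Res_j$ are the residues of Quillen's form on the Grassmann bundle.
\end{corollary}
\begin{proof}
We use the set-up of \cite[\S9]{Ci}. Let $P$ be the Grassmann bundle of subspaces of $E$ of dimension $\operatorname{rank}E^+$. Give it the flow induced by $1\oplus e^t$, and let $\phi_0$ be the graph of $A$. By \cite[Theorem 1]{Qu}, there is a smooth form $\omega$ on $P$ with $\phi_t^*\omega=\ch(\nabla,e^tA)$. The flow is Morse-Bott with normal eigenvalues $\pm1$. Its stable manifolds $\{L~|~\dim L\cap E^+=j\}$ meet $\operatorname{Hom}(E^+,E^-)$ in the $\Sigma_j$.

Each $U(q)$ is invariant under the shears $(v,w)\mapsto(v,w+Dv)$, $D\in\operatorname{Hom}(E^+,E^-)$. Infinitesimally, these surject onto the normal space $\operatorname{Hom}(L\cap E^+,E/(L+E^+))$ of the stable manifold at $L$. So Proposition \ref{smale} applies, and Theorem \ref{main} gives the result.
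\end{proof}

\section{\bf Three examples}\label{sharp}

Fix a smooth nondecreasing function $\chi$ which vanishes on $(-\infty,1]$ and equals $1$ on $[2,\infty)$.

\begin{example}[The rate is optimal]
Let $B=\bR$, $P=B\times\bR$, $X=\lambda x\partial_x$, $\phi_0(b)=b^\nu$ and $\omega=d\chi(x)$. The only chain has multiplicity $\nu$. Let $\eta(b)=b$ near $0$. A change of scale gives, for large $t$,
\[\int_B\eta\,\phi_t^*\omega=c\,e^{-\lambda t/\nu},\qquad c>0.\]
So no $\kappa>\lambda/\nu$ is possible, even for weak convergence. The endpoint can fail too. For the field $\dot y_1=-y_1+y_2$, $\dot y_2=-y_2$ and the constant section $(0,1)$, one has $\lambda=\nu=1$ and $\phi_t^*y_1=te^{-t}$.
\end{example}

\begin{example}[Contact of infinite order]
Let $B=\bR^2$, with polar coordinates $(r,\theta)$, and let $P=B\times\mathbb C$ carry the flow $x\mapsto e^tx$. The section $\phi_0=\exp(-1/r+ir^{-2}\sin\theta)$ is smooth. It vanishes only at the origin, so its zero set has the expected dimension. Take $\omega=d\chi(|x|)\wedge d\arg x$, and $\eta=r\cos\theta$ near $0$. For large $t$,
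\[\int_B\eta\,\phi_t^*\omega=\int_0^{2\pi}\cos^2\theta\,d\theta\int_0^\infty\frac1r\,\partial_r\bigl[\chi(e^{t-1/r})\bigr]\,dr\ge t-1.\]
Hence $\phi_t^*\omega$ has no limit.
\end{example}

\begin{example}[Long chains matter]
Consider a Morse gradient on a closed surface $M$ with exactly one saddle connection, from $q_1$ to $q_2$. Let $B$ be an interval and $P=B\times M$. Let $\phi_0$ be a short arc which crosses $S(q_1)$ transversally at $b=0$ and otherwise lies in the basins of the maxima. It is transversal to all stable manifolds.

Let $\psi$ be a function on $M$ which equals $1$ at $q_2$ and $0$ at the other critical points. Then $\phi_t^*\psi\ra0$ boundedly, so $\phi_t^*d\psi\ra0$ weakly. But for $\omega=d\psi$, the right hand side of (\ref{lim}) is $\pm\bigl(\int_{U(q_1)}d\psi\bigr)\delta_0=\pm\delta_0$. Here the chain of length $2$ has four equations in three unknowns, so its multiplicity is infinite.
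\end{example}

\appendix
\section{The flow near a critical manifold}\label{app}

The estimates below are of the kind due to Shilnikov \cite{Sh} and, in the presence of center directions, to Deng \cite{De}. We include proofs because we need the same exponent $\mu$ for all derivatives, including those in $T$.

We use the stable manifold theorem for a normally hyperbolic manifold $F$ of zeros of a smooth vector field (\cite{Fn}; see \cite[Proposition 3.2]{AB} for gradients). It provides smooth local stable and unstable manifolds of $F$. Along $F$ they are tangent to the sum of $TF$ and the stable, respectively unstable, spectral subspace. Each has a smooth retraction onto $F$ which is constant on orbits.

\begin{proof}[Proof of Proposition \ref{loc}]
\emph{Step 1: coordinates.} In a chart at $q$, parametrize the two manifolds by $\sigma^s(y,z)$ and $\sigma^u(x,z)$, so that both retractions are given by $z$ and $\sigma^s(0,z)=\sigma^u(0,z)\in F$. The map $\sigma^u(x,z)+\sigma^s(y,z)-\sigma^s(0,z)$ defines coordinates. In them, $X$ is tangent to $\{x=0\}$ and to $\{y=0\}$, and $\dot z=0$ on both. By Hadamard's lemma, the flow is given by
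\[\dot x=A(p)x,\qquad\dot y=-A'(p)y,\qquad\dot z=A''(p)(x,y),\]
with $A''(p)$ bilinear.

Fix $\mu<\mu_1<\mu_2<\lambda(q)$, and write $A_0=A(0)$, $A_0'=A'(0)$. After linear changes of $x$ and $y$, we have $\langle A_0x,x\rangle\ge\mu_2|x|^2$ and $\langle A'_0y,y\rangle\ge\mu_2|y|^2$. On a small closed box $V_r=\{|x|,|y|,|z|\le r\}$, the same holds for $A(p)$ and $A'(p)$ with $\mu_1$. So every orbit segment $[0,T]\ra V_r$ satisfies
\begin{equation}\label{decay}
|x(t)|\le e^{-\mu_1(T-t)}|x(T)|,\quad|y(t)|\le e^{-\mu_1t}|y(0)|,\quad|z(t)-z(0)|\le CTe^{-\mu_1T}|y(0)|.
\end{equation}

\emph{Step 2: the boundary value problem.} Give the continuous paths $p=(x,y,z)$ on $[0,T]$ the norm
\[\|p\|=\sup_t\max\bigl\{e^{\mu_1(T-t)}|x(t)|,\ e^{\mu_1t}|y(t)|,\ |z(t)|\bigr\}.\]
Paths with $\|p\|\le r$ lie in $V_r$. By (\ref{decay}), orbit segments in $V_r$ have $\|p\|\le r$. Let $|x'|,|y_0|,|z_0|<r/2$ and $|\sigma-1|<r$. The orbits of $\sigma X$ with $x(T)=x'$, $y(0)=y_0$, $z(0)=z_0$ are the fixed points of the map $p\mapsto\tilde p$ given by
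\begin{align*}
\tilde x(t)&=e^{-(T-t)A_0}x'-\int_t^Te^{-(s-t)A_0}\bigl(\sigma A(p(s))-A_0\bigr)x(s)\,ds,\\
\tilde y(t)&=e^{-tA'_0}y_0-\int_0^te^{-(t-s)A_0'}\bigl(\sigma A'(p(s))-A'_0\bigr)y(s)\,ds,\\
\tilde z(t)&=z_0+\sigma\int_0^tA''(p(s))\bigl(x(s),y(s)\bigr)\,ds.
\end{align*}
In the weighted norms, the two convolutions have norm at most $1/(\mu_2-\mu_1)$. The product of the two decay factors has integral $Te^{-\mu_1T}\le1/\mu_1$. Composition with $A$, $A'$ or $A''$ is smooth in the supremum norm, which is dominated by $\|\cdot\|$.

Hence on the ball $\|p\|\le r$, our map is smooth in $(p,x',y_0,z_0,\sigma)$, and each derivative is bounded independently of $T$. Its first derivative in $p$ is $O(r)$. Fix $r$ so that this derivative has norm at most $1/2$. The zero path is sent to a path of norm less than $r/2$, so the ball is contracted into its interior. By the implicit function theorem, the unique fixed point is smooth in $(x',y_0,z_0,\sigma)$, with each derivative bounded independently of $T$.

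The functionals $x(0)$ and $y(T)$ have norm at most $e^{-\mu_1T}$. By the last integral, $z(T)-z_0$ and its derivatives are $O(Te^{-\mu_1T})$. For $\sigma=1$ define
\[R(x',y_0,z_0,T)=\bigl(x(0),\ y(T),\ z(T)-z_0\bigr).\]
By uniqueness, the same expression for general $\sigma$ equals $R(x',y_0,z_0,\sigma T)$. At $\sigma=1$, the operator $\partial_\sigma^j$ acts on it as $T^j\partial_T^j$. So $R$ is smooth, and for $T\ge1$ it is $O(e^{-\mu T})$ together with each derivative.

The $x$-coordinate of $\Phi_T(R_x,y_0,z_0)$ is $x'$, so $\partial_{x'}R_x$ is invertible. At the origin it equals $e^{-TA_0}$. Its determinant is therefore positive everywhere.

\emph{Step 3: orbits do not return.} By compactness there is $\delta>0$ such that $f$ increases by at least $\delta$ on any orbit segment in $V_r$ which crosses $\{r/2\le|x|\le r\}$ or $\{r/2\le|y|\le r\}$. Let $V$ be the open box of radius $r'<r/2$. If $r'$ is small, (\ref{decay}) shows that a forward orbit from $V$ can leave $V_r$ only through $\{|x|=r\}$. It does so exactly when $x\ne0$, and then $f$ has increased by at least $\delta$. If $x=0$, the orbit converges to $(0,0,z)$. The same statements hold backward in time, with $y$ in place of $x$.

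Shrink $r'$ so that $f$ varies by less than $\delta$ on $V\cup(F\cap\pi^{-1}(\pi(V)))$. This is possible because $F\ra B$ is proper and $f$ is constant on its fibers. Then a point of $V$ with $x\ne0$ is not in $S(F)$, and it is not the first entry of a pair in $\sR\cap(V\times V)$. Together with the backward statements, this proves (a). For the same reason, an orbit segment with both ends in $V$ stays in $V_r$. So (b) follows from Step 2.
\end{proof}

\begin{proof}[Proof of Proposition \ref{cpt}]
We have $b_j\ra b=\pi(p)$. Since $(\pi,f)$ is proper, all the segments $\phi([0,t_j]\times\{b_j\})$ lie in one compact set $Q$.

Suppose that $o_j\ra o$, that $s_j\ra\infty$, and that $\Phi_t(o_j)\in Q$ for $0\le t\le s_j$. Initially $o_j=\phi_0(b_j)$ and $s_j=t_j$. The forward orbit of $o$ lies in $Q$, where $f$ is bounded, so it accumulates at a zero $q$. Take the boxes $V\subset V_r$ at $q$. The orbit visits $V$ at arbitrarily large times, so by Step 3 it converges to $q$.

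Fix $a$ with $\Phi_a(o)\in V$. Let $T_j\le s_j$ be maximal such that $\Phi_t(o_j)\in V_r$ for $a\le t\le T_j$. Then $T_j\ra\infty$. By (\ref{decay}), a subsequence of $\Phi_{T_j}(o_j)$ converges to a point $o'=(x',0,0)\in U(q)$. If $s_j-T_j$ has a bounded subsequence, then $p\in U(q)$; we replace $T_j$ by $s_j$ and stop. Otherwise $|x'|=r$, so $X(o')\ne0$. We take $o'$ as the next point of the chain and repeat the argument with $\Phi_{T_j}(o_j)$ and $s_j-T_j$.

If the process never stopped, it would give zeros $q_1,q_2,\dots$ in $Q$, each joined to the next by a nonconstant orbit. Infinitely many of them would lie in the box $V$ of an accumulation point. For those, Step 3 gives $f(q_{i+1})\ge f(q_i)+\delta$. This is impossible, because the sequence $f(q_i)$ is increasing and bounded.
\end{proof}

\end{document}
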